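\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Strategy Complexity of Concurrent Safety and Reachability Games:\\
A Short Proof of the Patience Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-player zero-sum concurrent stochastic games in which one player
wants to reach a target state and the other wants to avoid it. The
\emph{patience} of a strategy is $1/p$, where $p$ is the least positive
probability that it assigns to an action. Chatterjee, Hansen and Ibsen-Jensen
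proved that in their \emph{Purgatory Duel}, with $2n+3$ states and $m$ actions,
both players need patience $2^{m^{\Omega(n)}}$ to play $\eps$-optimally, for
$\eps<\frac13$.

We give a short proof of this theorem from first principles. Reading $n$
consecutive actions as the digits of one number turns the game into a repeated
comparison of two numbers below $m^n$. A geometric sum then gives the value, and
two kinds of positional replies give the lower bound. We obtain (i)~patience at
least $(\frac12+\eps)^{-(m-1)m^{n-1}}$ for all $0\le\eps<\frac12$, which for
optimal strategies is tight within a factor of two; and (ii)~by the same
argument, their exponential lower bound for games with three states.
\end{abstract}

\section{Introduction}

\noindent{\bf Concurrent stochastic games.}
In a concurrent stochastic game~\cite{Sha53,Eve57}, two players move a pebble
through a finite set of states. They choose their actions at the same time, and
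the pair of actions determines the distribution of the next state. We study the
zero-sum case in which player~1, the \emph{reachability} player, wins if a target
state is ever visited, and player~2, the \emph{safety} player, wins
otherwise~\cite{AHK07}.

\para{The significance of patience.}
Both players can play near-optimally with stationary strategies~\cite{Eve57}, but
they may have to use very small probabilities. Patience measures how small. If it
is doubly exponential in the number of states, then the probabilities take
exponentially many bits to write in binary, and algorithms cannot afford to guess
or store them in that form.

\para{Previous results and our contributions.}
We recall what is known and then state what is proved here.

\noindent{\em Previous results.}
Doubly-exponential patience always suffices for $\eps$-optimal
play~\cite{HKM09,HKLMT11}. Hansen, Kouck\'y and Miltersen~\cite{HKM09}, and for
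general $m$ Hansen, Ibsen-Jensen and Miltersen~\cite{HIM14}, showed that the
reachability player needs it in the game \emph{Purgatory}. Chatterjee, Hansen and
Ibsen-Jensen~\cite{CHI15,CHI17} showed that the safety player can need it too.
Their main theorem \cite[Theorem~20]{CHI15} states that for $0<\eps<\frac13$, all
$\eps$-optimal stationary strategies of both players in the \emph{Purgatory Duel}
have patience $2^{m^{\Omega(n)}}$, and patience $2^{\Omega(m)}$ when there are
five states. They also obtain the bound $2^{\Omega(m)}$ with three states and
$2m-1$ actions \cite[Theorem~29]{CHI15}.

Their proof of the main theorem, which is the only one we know of, uses a dozen
lemmas. It shows that optimal strategies in a family of matrix games are totally
mixed, finds the value by symmetry, and transfers near-optimality from one player
to the other by mirroring strategies. It then compares Markov decision processes
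by value iteration in order to reduce to Purgatory. The doubly-exponential growth
itself is imported from~\cite{HIM14}, where it comes from a separate analysis of
time-bounded games.

\noindent{\em Our contributions.} We prove the following, for the same games and
without using any earlier result.
\begin{compactenum}
\item \emph{Lower bound: general.} For $0\le\eps<\frac12$, both players need
patience at least $(\frac12+\eps)^{-(m-1)m^{n-1}}$ in the Purgatory Duel
(Theorem~\ref{thm:main}). This contains the main theorem of~\cite{CHI15}. The
whole proof is in Section~\ref{sec:lower}.
\item \emph{Lower bound: three states.} The same argument gives patience at least
$(\frac12+\eps)^{-(m-1)}$ in the three-state game (Theorem~\ref{thm:three}).
\item \emph{Upper bound.} The proof also yields closed forms for the values of the
Purgatory Duel and for optimal strategies. These have patience below
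$2\cdot2^{(m-1)m^{n-1}}$ (Theorem~\ref{thm:upper}).
\end{compactenum}
The upper bounds for arbitrary games and the results on non-zero-sum games
in~\cite{CHI15} are separate statements, which we do not revisit.

\para{Our main ideas.}
The Purgatory Duel is a sequence of escape attempts. In each, a coin makes one
player the \emph{escapee} and the other the \emph{guard}, and the two name digits
in base $m$ until they disagree or have agreed $n$ times. The first disagreement
also decides which of two $n$-digit numbers is larger. So an attempt amounts to a
single round in which each player names a number below $M=m^n$. The escapee wins
if the numbers are equal and loses if his is larger; otherwise a new attempt
begins.

In this form the game is easy to analyse. An escapee who names $k$ with
probability proportional to $2^{-k}$ gains exactly what a guard who names $k$ with
probability proportional to $2^{k}$ gives away. These distributions have
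independent digits, so stationary strategies can play them, and the value is
$\frac12$. Conversely, the number named by a near-optimal escapee must have a
geometrically decreasing tail, since otherwise the guard has a profitable reply.
Yet the largest number must have positive probability, since otherwise the
opponent can win with no risk at all. Hence the largest leading digit has a
probability that is positive and exponentially small in $M$.

\para{Related work.}
The games are those of~\cite{CHI15}, and several of our ingredients have
precedents for a single state. The tail estimate in Lemma~\ref{lem:tail} is the
one used for one-position Purgatory in \cite[Section~2.2]{HIM14}, where plays are
also cut into attempts. The positivity statement in that lemma has the role of
\cite[Lemma~15]{CHI15}. Geometric optimal strategies for one $m\times m$ matrix
appear in \cite[Lemma~5]{CHI15}, and the way we combine two marginals in
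Section~\ref{sec:three} is from \cite[Section~4]{CHI15}. What we add is the reading
of an attempt as one comparison of numbers. It lets the single-state arguments
handle $n$ states at once, with $m^n$ in place of $m$, and it treats the two
players alike.

Strategies whose probabilities are of the order of powers of one parameter are
familiar from~\cite{AHK07,FM13}. Attia and Oliu-Barton~\cite{AO19} study general
stochastic games through matrix games indexed by positional strategies, a point of
view related to ours. Asadi and Chatterjee~\cite{AC26} recently bypassed the
patience barrier with a symbolic representation of probabilities, and placed value
approximation in $\mathsf{TFNP}$.

\section{Definitions}

\para{Games.}
A game has finitely many states, a finite set of actions for each of two players
at each state, and a distribution over successors for each state and pair of
actions. Our games have two absorbing states $\top$ and $\bot$. Player~1 wins a
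play if it reaches $\top$, and player~2 wins all other plays. We call $\top$ the
\emph{goal} of player~1 and $\bot$ the \emph{goal} of player~2.

\para{Strategies and patience.}
A \emph{history} is a finite prefix of a play, including the actions taken. A
\emph{strategy} maps each history to a distribution over the actions available at
its last state. It is \emph{stationary} if this distribution depends only on that
state, and \emph{positional} if it is also deterministic. Its \emph{patience} is
the supremum of $1/p$ over all positive probabilities $p$ in its distributions.

\para{Values and $\eps$-optimal strategies.}
A strategy \emph{guarantees} $c$ from a state if, starting there, its player wins
with probability at least $c$ against every strategy of the opponent. The
\emph{value} of the state for the player is the supremum of what he can guarantee.
If one player can guarantee $c$ and the other $1-c$, then these are their values.
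A strategy is \emph{$\eps$-optimal from} a state if it guarantees the value minus
$\eps$ there. It is \emph{$\eps$-optimal} if this holds from all states, and
\emph{optimal} if it is $0$-optimal.

\section{The Purgatory Duel: Patience Lower Bound}\label{sec:lower}

We define the game and reduce each escape attempt to a comparison of numbers. We
then compute the value and prove the lower bound.

\para{The Purgatory Duel.}
Fix $n\ge1$ and $m\ge2$. The $N=2n+3$ states are $\top$, $\bot$, a start state
$v_s$, and states $v^c_1,\dots,v^c_n$ for each \emph{side} $c\in\{1,2\}$. From
$v_s$ the play moves to $v^1_1$ or $v^2_1$, with probability $\frac12$ each. On
side $c$, player~$c$ is the \emph{escapee} and the other player is the
\emph{guard}. At $v^c_j$ the escapee chooses a digit $d$ and the guard a digit $e$,
both in $\{0,\dots,m-1\}$, and the next state is
\[
\begin{cases}
v^c_{j+1} & \text{if } d=e\enspace,\\
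\text{the goal of the guard} & \text{if } d>e\enspace,\\
v_s & \text{if } d<e\enspace,
\end{cases}
\]
where $v^c_{n+1}$ stands for the goal of the escapee. This is the game of
\cite[Section~3]{CHI15}, with the action $a\in\{1,\dots,m\}$ of either player
renamed $m-a$ on side~1 and $a-1$ on side~2.

\subsection{Analysis of one attempt}

An \emph{attempt} is the part of a play from a visit to $v_s$ until the next visit
to $v_s$, $\top$ or $\bot$. Let $M=m^n$. We identify the digit sequence
$d_1,\dots,d_n$ with the number $\sum_j d_jm^{n-j}\in\{0,\dots,M-1\}$.

\begin{definition}[Bid]
Fix a player's strategy and a history $h$ ending in $v_s$. For each side $c$, draw
digits $d_1,\dots,d_n$ in turn, taking $d_j$ from the distribution that the
strategy prescribes at $v^c_j$ when, after $h$, the play has entered side $c$ and
both players have chosen $d_1,\dots,d_{j-1}$. Let $X$ be the resulting number for
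the side where the player is the escapee, and $Y$ the number for the side where he
is the guard. The random pair $(X,Y)$ is his \emph{bid} at $h$.
\end{definition}

For a stationary strategy the digits are independent, and the distribution of the
bid does not depend on $h$. Every fixed pair $(x,y)\in\{0,\dots,M-1\}^2$ is the bid
of a positional strategy.

\begin{lemma}\label{lem:attempt}
At a history ending in $v_s$, let $(X,Y)$ be the bid of a player and $(X',Y')$ the
independently drawn bid of his opponent. Let $W$ and $L$ be the probabilities that
the attempt starting there ends in the goal of the player and of the opponent,
respectively. Then
\begin{equation}\label{eq:WL}
2W=\Pr[X=Y']+\Pr[Y<X']\enspace,\qquad 2L=\Pr[X>Y']+\Pr[Y=X']\enspace.
\end{equation}
\end{lemma}

\begin{proof}
The attempt reaches $v^c_j$ only if the players' first $j-1$ digits agree. So if
each player draws his bid in advance and reveals the digits one at a time, he uses
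the prescribed distribution in every round that takes place. If the two numbers for
the chosen side are equal, the escapee reaches his goal. If not, the attempt stops
at their first differing digit, and so the guard reaches his goal exactly when the
escapee's number is the larger one. Each side is chosen with probability $\frac12$.
\end{proof}

\subsection{The value of the game}

Let $\gamma=1/(2^M-1)$. We call a bid $(X,Y)$ \emph{geometric} if
\[
\Pr[X=k]=\gamma\cdot2^{M-1-k}\quad\text{and}\quad\Pr[Y=k]=\gamma\cdot2^{k}
\qquad\text{for } 0\le k<M\enspace.
\]

\begin{lemma}\label{lem:half}
Suppose that a player's bid is geometric in every attempt. Then from $v_s$, against
any strategy of the opponent, each of $\top$ and $\bot$ is reached with
probability~$\frac12$.
\end{lemma}

\begin{proof}
Since $1+2+\dots+2^{\ell-1}=2^\ell-1$, for all $0\le k<M$ we have
\begin{equation}\label{eq:gap}
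\Pr[X=k]-\Pr[X>k]=\gamma=\Pr[Y=k]-\Pr[Y<k]\enspace.
\end{equation}
Average the first equality over $k=Y'$ and the second over $k=X'$.
By~\eqref{eq:WL} we get $2W-2L=\gamma-\gamma=0$, and also
$W+L=2W\ge\Pr[X=Y']\ge\gamma$. This holds for every attempt, whatever the history
before it. As $W+L\ge\gamma$, the play is absorbed with probability~1. As $W=L$,
the two absorbing states are equally likely.
\end{proof}

\begin{corollary}\label{cor:value}
The value of $v_s$ is $\frac12$ for both players.
\end{corollary}

\begin{proof}
For either player, let $\sigma^*$ be the stationary strategy that at $v^c_j$
chooses the digit $d$ with probability proportional to $2^{-dm^{n-j}}$ as escapee,
and to $2^{dm^{n-j}}$ as guard. Multiplying over the $n$ digits shows that
$\Pr[X=k]$ is proportional to $2^{-k}$ and $\Pr[Y=k]$ to $2^k$. So the bid is
geometric, and by Lemma~\ref{lem:half} each player can guarantee $\frac12$.
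\end{proof}

\subsection{The patience of $\eps$-optimal strategies}

Near-optimality will give us one inequality for each positional reply. The next
lemma extracts what we need from these inequalities.

\begin{lemma}\label{lem:tail}
Let $0<r<1$, and let $X$ and $Y$ be random variables in $\{0,\dots,M-1\}$. Suppose
that
\begin{equation}\label{eq:reply}
(1-r)\bigl(\Pr[X>y]+\Pr[Y=x]\bigr)\le r\bigl(\Pr[X=y]+\Pr[Y<x]\bigr)
\end{equation}
for all $(x,y)\in\{0,\dots,M-1\}^2$ with $x=0$ or $y=M-1$. Then
$0<\Pr[X\ge k]\le r^k$ for all $0\le k<M$.
\end{lemma}

\begin{proof}
Taking $x=0$ gives $(1-r)\Pr[X>y]\le r\Pr[X=y]$, that is,
$\Pr[X\ge y+1]\le r\Pr[X\ge y]$. Hence $\Pr[X\ge k]\le r^k$. Taking $y=M-1$ and the
least $x$ with $\Pr[Y=x]>0$ gives $0<(1-r)\Pr[Y=x]\le r\Pr[X=M-1]$. Hence
$\Pr[X\ge k]>0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0\le\eps<\frac12$. In the Purgatory Duel, every stationary strategy of either
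player that is $\eps$-optimal from $v_s$ has patience at least
\[
\left(\tfrac12+\eps\right)^{-(m-1)m^{n-1}}\enspace.
\]
In particular, for $\eps<\frac13$ every $\eps$-optimal stationary strategy has
patience at least $(6/5)^{m^n/2}$. This is $2^{m^{\Omega(n)}}$, and it is
$2^{\Omega(m)}$ for $N=5$.
\end{theorem}

\begin{proof}
Let $r=\frac12+\eps$ and let $(X,Y)$ be the bid of the strategy. By
Corollary~\ref{cor:value} the strategy guarantees $1-r$ from $v_s$. Let the
opponent play the positional strategy with bid $(x,y)$, so that $W$ and $L$ are the
same in all attempts. If $W+L>0$, the play is absorbed with probability~1 and the
player wins with probability $W/(W+L)$. This is at least $1-r$, and so
$(1-r)L\le rW$. If $W+L=0$, the same inequality is trivial. By~\eqref{eq:WL}, it is
precisely~\eqref{eq:reply}.

Now apply Lemma~\ref{lem:tail} with $k=(m-1)m^{n-1}$. We have $X\ge k$ exactly when
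the first digit of $X$ is $m-1$. So at the first state of the side where the player
is the escapee, the action $m-1$ has a probability that is positive and at
most~$r^k$. For the last claims, note that $k\ge m^n/2$, that $r<\frac56$ when
$\eps<\frac13$, and that $N=5$ means $n=1$.
\end{proof}

\section{The Purgatory Duel: Patience Lower Bound for Three States}\label{sec:three}

The lemmas above use only the marginals of a bid, and Lemma~\ref{lem:tail} uses
only $2M-1$ replies. This is enough to cover the three-state game as well.

\para{The restricted 3-state Purgatory Duel.}
Let $m\ge2$. The states are $v_s$, $\top$ and $\bot$. At $v_s$ each player chooses
one of the $2m-1$ pairs in
\[
R=\bigl\{(x,y)\in\{0,\dots,m-1\}^2 \mid x=0\text{ or }y=m-1\bigr\}\enspace.
\]
A fair coin then selects the escapee, and his $x$ is compared with the guard's $y$.
The play moves to the escapee's goal if $x=y$, moves to the guard's goal if $x>y$,
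and stays at $v_s$ if $x<y$. This is the restricted game of
\cite[Section~4]{CHI15}, as given by the table of transitions there, with the
action $(a,b)$ renamed $(a-1,m-b)$ for player~1 and $(m-b,a-1)$ for player~2.

\begin{theorem}\label{thm:three}
Let $0\le\eps<\frac12$. In the restricted 3-state Purgatory Duel, every
$\eps$-optimal stationary strategy of either player has patience at least
$(\frac12+\eps)^{-(m-1)}$.
\end{theorem}

\begin{proof}
Call each round at $v_s$ an attempt, and a player's random action his bid.
Then~\eqref{eq:WL} holds with $M=m$ by the definition of the game, and so
Lemma~\ref{lem:half} holds too. Let $\gamma=1/(2^m-1)$, and assign probability
\[
\gamma\cdot2^{m-1-k}\text{ to }(k,m-1)\text{ for }k>0\enspace,\qquad
\gamma\cdot2^{k}\text{ to }(0,k)\text{ for }k<m-1\enspace,\qquad
\gamma\text{ to }(0,m-1)\enspace.
\]
The total is $\gamma\,(2(2^{m-1}-1)+1)=1$. The marginals $\Pr[X=k]$ for $k>0$ and
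$\Pr[Y=k]$ for $k<m-1$ are those of a geometric bid, and hence so are the two
remaining ones. Both players can use this bid, so the value of $v_s$ is $\frac12$.

Let $(X,Y)$ be the bid of an $\eps$-optimal stationary strategy and let
$r=\frac12+\eps$. The first paragraph of the proof of Theorem~\ref{thm:main}
gives~\eqref{eq:reply} for every reply $(x,y)\in R$. These are exactly the replies
required by Lemma~\ref{lem:tail}, so $0<\Pr[X=m-1]\le r^{m-1}$. The event $X=m-1$
is the single action $(m-1,m-1)$, and the bound follows.
\end{proof}

\section{The Purgatory Duel: Patience Upper Bound}

We return to the game of Section~\ref{sec:lower} and show that the strategies
$\sigma^*$ from the proof of Corollary~\ref{cor:value} nearly attain the lower
bound. Let $M_j=m^{n-j+1}$ and $\gamma_j=1/(2^{M_j}-1)$.

\begin{theorem}\label{thm:upper}
The value of $v^c_j$ is $(1+\gamma_j)/2$ for the escapee and $(1-\gamma_j)/2$ for
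the guard. For either player, $\sigma^*$ is optimal and has patience less than
$2\cdot2^{(m-1)m^{n-1}}$. Hence, for each fixed $0\le\eps<\frac12$, the least
patience of an $\eps$-optimal stationary strategy is $2^{\Theta(m^n)}$.
\end{theorem}

\begin{proof}
Start at $v^c_j$, and let one player follow $\sigma^*$ while the other plays
arbitrarily. As in Lemma~\ref{lem:attempt}, the rest of the current attempt
compares two numbers with $n-j+1$ digits. The number produced by $\sigma^*$
satisfies the relevant equality of~\eqref{eq:gap}, with $M_j$ and $\gamma_j$ in
place of $M$ and $\gamma$. So, whichever player follows $\sigma^*$, the probability
that this attempt ends in the escapee's goal exceeds the probability that it ends
in the guard's goal by exactly $\gamma_j$. After a return to $v_s$ each player wins
with probability $\frac12$, by Lemma~\ref{lem:half}. Thus the escapee wins with
probability exactly $(1+\gamma_j)/2$. This gives the values and the optimality
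of~$\sigma^*$.

The patience of $\sigma^*$ at $v^c_j$ is $\sum_{d=0}^{m-1}2^{dm^{n-j}}$. This sum is
largest for $j=1$, and it is less than twice its last term. The final claim follows
by combining this with Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion and Conclusion}

\subsection{Technical aspects}

\begin{remark}[The range of $\eps$]
The condition $\eps<\frac12$ in Theorem~\ref{thm:main} cannot be relaxed, since
every strategy is $\frac12$-optimal from $v_s$.
\end{remark}

\begin{remark}[Strategies with memory]
Theorem~\ref{thm:main} holds for arbitrary strategies. Let $r=\frac12+\eps$ and
$k=(m-1)m^{n-1}$, and consider a strategy of patience $P<r^{-k}$. At every history
ending in $v_s$, the probability $\Pr[X\ge k]$ is that of one action, so it is
either $0$ or greater than $r^k$. By Lemma~\ref{lem:tail} some pair $(x,y)$
violates~\eqref{eq:reply}. Let the opponent bid such a pair in every attempt. Then
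always $rW<(1-r)L$. In particular $L>0$, and so $L\ge P^{-n}/2$, because every
possible value of $X$ or $Y$ has probability at least $P^{-n}$. The play is
therefore absorbed with probability~1. Summing over the attempts, the player's
winning probability $u$ satisfies $ru<(1-r)(1-u)$, that is, $u<\frac12-\eps$.
\end{remark}

\subsection{Concluding remarks}

The doubly-exponential patience of the Purgatory Duel is the exponential patience
of a one-round guessing game whose $m^n$ actions are spelled out digit by digit.
The proof never asks who wins a play that is not absorbed, and this is why one
argument serves both the reachability player and the safety player.

\end{document}
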